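\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\reg}{^\times}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Pure infiniteness of ring C*-algebras]{A short proof of pure infiniteness and simplicity for ring C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's characterization of the purely infinite simple
ring C*-algebras of commutative rings. It rests on explicit nets of isometries
which compress every element of the algebra to a scalar in the limit. Each
direction of the theorem turns out to need only one of its two hypotheses.
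\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the main result of Li's paper \cite{Li}. Its history
begins with the C*-algebra of the ring of integers, which Cuntz showed to be
purely infinite and simple \cite{Cun2}. Cuntz and Li extended this to integral
domains with finite quotients which are not fields \cite{CuLi}. Li then attached
a C*-algebra $\fA_\cF[R]$ to every unital ring $R$ with a family $\cF$ of
ideals. For commutative rings satisfying two conditions, he proved that
$\fA_\cF[R]$ is purely infinite and simple exactly when each member of $\cF$
contains a regular element.

The case of finite quotients has since been reproved, in whole or in part, by
means of crossed products \cite{KLQ}, partial actions \cite{BoEx,GiSi} and
inverse semigroups \cite{Sun}. Bruce and Li \cite{BrLi} treat reduced ring
C*-algebras with $\cF=\emptyset$ within a general groupoid theory of algebraic
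actions. For arbitrary $\cF$, the only proof we know is the original one
\cite[\S5.2]{Li}. It uses Laca's dilation theorem \cite{La}, a lemma on covering
groups by cosets, a long recursive analysis of projections, and a choice of
small projections adapted to each element of a dense subalgebra.

We need none of these. The first observation is that, if each member of $\cF$
contains a regular element, then all the subsets of $R$ which enter the
construction are periodic. This replaces the analysis of projections. The second
is that the choice of small projections can be made once and for all. For
$r\in R$ and regular $c$, put $w_{r,c}=u^{r+c}s_{c^2}$. Then, for \emph{every}
$x\in\fA_\cF[R]$,
\[
  w_{r,c}^*\,x\,w_{r,c}\longrightarrow\varphi_r(x)\,1
  \qquad\text{in norm}
\]
as $c$ becomes more and more divisible, where $\varphi_r$ is a state. This
formula is linear in $x$, so it can be checked on a single monomial. Once the
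states $\varphi_r$ are known to form a faithful family, pure infiniteness and
simplicity follow at once. For the converse we use an invariant mean on $R$.

Several of the ingredients have predecessors. Combining a faithful expectation
with compression by isometries is Cuntz's method \cite{Cun1}; see also
\cite[\S V.4]{Dav}, where explicit words in the generators of $\mathcal O_n$ are
used. The closest arguments are those of \cite{CuLi} and \cite[\S2]{CuVe}, which
assume finite quotients. There one moves a point off finitely many fixed point
sets and then shrinks a coset around it. The shift by $c$ and the modulus $c^2$
carry out these two steps uniformly. Scalar limits of compressions appear in
\cite[\S3.3]{ACR} for gauge-invariant elements of the $2$-adic ring C*-algebra.
Our construction of the expectation is the standard one for coactions of
amenable groups \cite{LaRa,Qui}; compare also \cite{BoEx}. Finally, the
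invariant mean takes the place of B.~H.~Neumann's covering lemma \cite{Neu}, in
a well-known way.

We recall the definitions in Section~\ref{R} and prove the theorem in
Section~\ref{P}. Two examples follow in Section~\ref{E}. No result of \cite{Li}
is used.

\section{Ring C*-algebras}
\label{R}

\subsection{Definitions}

Throughout, $R$ is a commutative ring with $1\neq0$, and $\cF$ is a family of
ideals of $R$. We write $Z$ for the set of zero-divisors (including $0$),
$R\reg=R\setminus Z$ for the set of regular elements, and $(b)=bR$. Let $\cC$ be
the smallest family of subsets of $R$ which contains $R$ and the members of
$\cF$ and is closed under finite unions, finite intersections, complements and
the maps $X\mapsto a+bX$ for $a\in R$, $b\in R\reg$.

Following \cite[\S3]{Li}, $\fA=\fA_\cF[R]$ is the universal C*-algebra generated
by projections $e_X$ ($X\in\cC$), unitaries $u^a$ ($a\in R$) and isometries
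$s_b$ ($b\in R\reg$), normalized by $u^0=s_1=1$, subject to
\begin{gather*}
  u^as_b\,u^{a'}s_{b'}=u^{a+ba'}s_{bb'},\qquad
  (u^as_b)\,e_X\,(u^as_b)^*=e_{a+bX},\\
  e_R=1,\qquad e_Xe_Y=e_{X\cap Y},\qquad
  e_{X\cup Y}=e_X+e_Y\ \text{ if }X\cap Y=\emptyset.
\end{gather*}
In particular $e_\emptyset=0$, the isometry $u^as_b$ has range projection
$e_{a+(b)}$, and $u^as_be_X=e_{a+bX}u^as_b$. The regular representation $\pi$ of
$\fA$ acts on the canonical basis of $\ell^2(R)$ by
\[
  \pi(e_X)\xi_r=1_X(r)\xi_r,\qquad \pi(u^a)\xi_r=\xi_{a+r},\qquad
  \pi(s_b)\xi_r=\xi_{br}.
\]
Its image is the reduced ring C*-algebra.

\subsection{Standard facts}

We use three textbook facts. All tensor products are minimal.

\begin{enumerate}
\item[(A)] A unital C*-algebra of dimension greater than one is purely infinite
and simple if and only if for each $x\neq0$ there are $y,z$ with $yxz=1$
\cite[\S V.5]{Dav}.

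\item[(B)] Solvable discrete groups are amenable. If $G$ is amenable, then
$\ell^\infty(G)$ has a translation invariant state, and $C^*_r(G)$ has a
character $\varepsilon$ with $\varepsilon(\lambda_g)=1$ for all $g\in G$
\cite[\S2.6]{BrOz}.

\item[(C)] For a discrete group $G$, the trace $\tau(\lambda_g)=\delta_{g,1}$ on
$C^*_r(G)$ is faithful \cite[\S2.5]{BrOz}. Hence so is the slice map
$\id\otimes\tau\colon A\otimes C^*_r(G)\to A$ for any C*-algebra $A$, because
the positive maps $\omega\otimes\id$, with $\omega$ a state on $A$, separate
points.
\end{enumerate}

\section{Purely infinite and simple C*-algebras}
\label{P}

The result to be proved is the following.

\begin{theorem}[Li]
\label{main}
Suppose that
\begin{gather}
  \label{t1}
  \bigcap_{b\in R\reg}(b)=(0),\\
  \label{t2}
  (b)/((b)\cap I)\text{ is infinite for every ideal }I\subseteq Z
  \text{ and every }b\in R\reg.
\end{gather}
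Then $\fA_\cF[R]$ is purely infinite and simple if and only if $I\nsubseteq Z$
for every $I\in\cF$.
\end{theorem}

\subsection{Preparations}

By a \emph{monomial} we mean an element
\[
  m=s_d^*\,e_X\,u^as_b\qquad(b,d\in R\reg,\ a\in R,\ X\in\cC).
\]

\begin{lemma}
\label{dense}
The monomials span a dense subspace of $\fA$.
\end{lemma}

\begin{proof}
The relations give $e_Ys_d^*=s_d^*e_{dY}$, $u^ts_d^*=s_d^*u^{dt}$ and
$s_cs_d^*=s_d^*s_ds_cs_d^*=s_d^*s_ce_{(d)}$. So, for $m$ as above,
\begin{align*}
  e_Ym&=s_d^*\,e_{dY\cap X}\,u^as_b, &
  u^tm&=s_d^*\,e_{dt+X}\,u^{dt+a}s_b,\\
  s_cm&=s_d^*\,e_{c((d)\cap X)}\,u^{ca}s_{cb}, &
  s_c^*m&=s_{cd}^*\,e_X\,u^as_b.
\end{align*}
As $1$ is a monomial, so is every word in the generators and their adjoints.
\end{proof}

Call $c\in R\reg$ a \emph{period} of a set $X\subseteq R$ if $X+(c)=X$. Regular
multiples of a period are again periods.

\begin{lemma}
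\label{per}
If $I\nsubseteq Z$ for every $I\in\cF$, then every $X\in\cC$ has a period.
\end{lemma}

\begin{proof}
Any regular element of an ideal is a period of that ideal. If $X$ and $Y$ have
periods $c$ and $c'$, then $cc'$ is a period of $X\cup Y$, $X\cap Y$ and
$R\setminus X$, and $bc$ is a period of $a+bX$.
\end{proof}

\subsection{A limit formula}

In this subsection and the next, we assume \eqref{t1} and that $I\nsubseteq Z$
for every $I\in\cF$.

Divisibility makes $R\reg$ a directed set. Limits over $c$ refer to this
preorder, and ``for large $c$'' means ``for all regular multiples $c$ of some
regular element''. Thus \eqref{t1} says that any given $k\neq0$ lies outside
$(c)$ for large $c$. Consider the isometries
\[
  w_{r,c}=u^{r+c}s_{c^2}\qquad(r\in R,\ c\in R\reg).
\]

\begin{proposition}
\label{lim}
For each $r\in R$ there is a state $\varphi_r$ on $\fA$ such that
\[
  \lim_c\,\bigl\|w_{r,c}^*\,x\,w_{r,c}-\varphi_r(x)1\bigr\|=0
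  \qquad\text{for all }x\in\fA.
\]
On monomials it is given by
\begin{equation}
\label{phi}
  \varphi_r(s_d^*e_Xu^as_b)=
  \begin{cases}
    1_X(dr)&\text{if }(a,b)=(0,d),\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Write $w=w_{r,c}$ and let $m=s_d^*e_Xu^as_b$. The isometries $p=s_dw$ and
$q=u^as_bw$ have range projections $e_A$ and $e_B$, where
\[
  A=d(r+c)+(dc^2),\qquad B=a+b(r+c)+(bc^2).
\]
Therefore $w^*mw=p^*e_Xq=p^*e_{A\cap X\cap B}\,q$.

Suppose that $(a,b)=(0,d)$. Then $p=q$ and $A=B\subseteq dr+(c)$. For large $c$,
Lemma~\ref{per} shows that $c$ is a period of $X$. So $A$ is contained in $X$ if
$dr\in X$, and is disjoint from $X$ otherwise. Hence $w^*mw=1_X(dr)1$.

Suppose that $(a,b)\neq(0,d)$. Then $l=b-d$ and $k=a+lr$ are not both zero, and
they do not depend on $c$. If $A$ meets $B$, then
\[
  k+lc\in(c^2).
\]
This forces $k\in(c)$. If $k=0$, it also forces $l\in(c)$, since $c$ is regular.
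By \eqref{t1}, it follows that $A\cap B=\emptyset$ for large $c$, and then
$w^*mw=0$.

The maps $x\mapsto w_{r,c}^*xw_{r,c}$ are linear contractions, so the elements
$x$ for which they converge to a scalar form a closed subspace. By
Lemma~\ref{dense} this subspace is $\fA$. The limit is a state because the maps
are unital and positive.
\end{proof}

\subsection{Faithfulness}

\begin{lemma}
\label{faith}
If $x\in\fA$ is positive and $\varphi_r(x)=0$ for all $r\in R$, then $x=0$.
\end{lemma}

\begin{proof}
Let $Q\supseteq R$ be the total ring of fractions and $Q^*$ its group of units.
The group $G=Q\rtimes Q^*$, with product $(a,b)(a',b')=(a+ba',bb')$, is
solvable. The elements
\[
  e_X\otimes1,\qquad u^a\otimes\lambda_{(a,1)},\qquad s_b\otimes\lambda_{(0,b)}
\]
satisfy the defining relations of $\fA$, and so define a homomorphism
$\delta\colon\fA\to\fA\otimes C^*_r(G)$. With $\varepsilon$ as in (B), we have
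$(\id\otimes\varepsilon)\circ\delta=\id$, so $\delta$ is injective. By (C), the
positive contraction $\Theta=(\id\otimes\tau)\circ\delta$ is faithful. It
therefore suffices to show that
\begin{equation}
\label{est}
  \|\Theta(x)\|\le\sup_{r\in R}|\varphi_r(x)|\qquad\text{for all }x\in\fA.
\end{equation}

By continuity, we may take $x$ to be a linear combination of monomials. For
$m=s_d^*e_Xu^as_b$ we have $\delta(m)=m\otimes\lambda_{(0,d)^{-1}(a,b)}$. So
$\Theta$ fixes $m$ if $(a,b)=(0,d)$. Otherwise $m$ is annihilated by $\Theta$
and by every $\varphi_r$, and can be discarded. This leaves a linear combination
$x=\Theta(x)$ of elements $s_d^*e_Xs_d$. Since
\[
  s_d^*e_Xs_d=s_{cd}^*e_{cX}s_{cd}\qquad\text{and}\qquad
  s_d^*e_Xs_d=s_d^*e_{X\cap(d)}s_d,
\]
we can use the same $d$ in every term and take all the sets inside $(d)$. After
passing to a common refinement,
\[
  x=s_d^*\Bigl(\sum_i\mu_i\,e_{X_i}\Bigr)s_d
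\]
with scalars $\mu_i$ and nonempty, pairwise disjoint sets $X_i\subseteq(d)$ in
$\cC$. Now $\|x\|\le\max_i|\mu_i|$. For each $i$ there is an $r$ with
$dr\in X_i$, and then $\varphi_r(x)=\mu_i$ by \eqref{phi}. This proves
\eqref{est}.
\end{proof}

\subsection{Proof of the main result}

Theorem~\ref{main} is the conjunction of the next two propositions.

\begin{proposition}
\label{if}
If \eqref{t1} holds and $I\nsubseteq Z$ for every $I\in\cF$, then $\fA$ is
purely infinite and simple.
\end{proposition}

\begin{proof}
Let $x\neq0$. By Lemma~\ref{faith}, $\varphi_r(x^*x)>0$ for some $r$. By
Proposition~\ref{lim}, $h=w_{r,c}^*x^*xw_{r,c}$ is then invertible for large
$c$, and
\[
  (h^{-1}w_{r,c}^*x^*)\,x\,w_{r,c}=1.
\]
Since $\pi(u^1)$ is not a scalar, (A) applies.
\end{proof}

\begin{proposition}
\label{onlyif}
If \eqref{t2} holds and some $J\in\cF$ is contained in $Z$, then $\fA$ is not
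simple.
\end{proposition}

\begin{proof}
By (B), there is a translation invariant state $M$ on $\ell^\infty(R)$. Define a
state on $\fA$ by
\[
  \psi(x)=M\bigl(r\mapsto\langle\pi(x)\xi_r,\xi_r\rangle\bigr).
\]
Let $m=s_d^*e_Xu^as_b$. As $e_Jm=s_d^*e_{dJ\cap X}u^as_b$ and $dJ\subseteq J$,
we have $\pi(e_Jm)\xi_r=0$ unless $r$ belongs to
\[
  Y=\{r\in R: a+br\in J\}.
\]
This set is empty or a coset of $K=\{r\in R:br\in J\}$, and
$R/K\cong(b)/((b)\cap J)$ is infinite by \eqref{t2}. So $Y$ has infinitely many
pairwise disjoint translates, which forces $M(1_Y)=0$. Consequently
$\psi(xe_Jm)=0$ for all $x\in\fA$.

By Lemma~\ref{dense}, the state $\psi$ vanishes on the closed ideal generated by
$e_J$, so this ideal is proper. It is nonzero because $\pi(e_J)\xi_0=\xi_0$.
\end{proof}

We add one consequence: in Proposition~\ref{if}, the remaining hypothesis
\eqref{t1} is also necessary. For reduced ring C*-algebras with $\cF=\emptyset$,
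improvements on \cite{Li} were already obtained in \cite{BrLi}, and we claim no
priority in that case.

\begin{corollary}
\label{sharp}
Suppose that $I\nsubseteq Z$ for every $I\in\cF$. Then $\fA$ is simple if and
only if \eqref{t1} holds. In that case $\fA$ is purely infinite and $\pi$ is
faithful.
\end{corollary}

\begin{proof}
In view of Proposition~\ref{if}, we only have to show that $\fA$ is not simple
when $N=\bigcap_{c\in R\reg}(c)$ contains an element $k\neq0$. By
Lemma~\ref{per}, every set in $\cC$ is a union of cosets of $N$. Moreover, each
$b\in R\reg$ acts injectively on $R/N$, because $br\in(bc)$ implies $r\in(c)$.
So the formulas defining $\pi$ also define a unital representation on
$\ell^2(R/N)$. Its kernel contains $u^k-1$, which is nonzero since
$\pi(u^k)\xi_0=\xi_k$.
\end{proof}

\section{Examples}
\label{E}

\subsection{The integers}

The case $R=\mathbb Z$, $r=0$ shows why the shift by $c$ is needed. The more
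obvious isometries $s_c$ do not work, since $s_c^*s_2s_c=s_2$ for all $c$. The
reason is that multiplication by $2$ fixes $0$. By contrast, $w_{0,c}$ and
$s_2w_{0,c}$ have range projections $e_{c+(c^2)}$ and $e_{2c+(2c^2)}$. These are
orthogonal as soon as $|c|>1$, and then $w_{0,c}^*s_2w_{0,c}=0$.

\subsection{A ring satisfying only the first condition}

Let $R$ be the ring of sequences in $\mathbb F_2[T]$ which are eventually $0$ or
eventually $1$. Its regular elements are the sequences without a zero entry. If
$k\in R$ has an entry $k_n\neq0$, then $k\notin(b)$, where $b_n=Tk_n$ and all
other entries of $b$ are $1$. So \eqref{t1} holds. The finitely supported
sequences form an ideal of index two inside $Z$, so \eqref{t2} fails. Thus
Theorem~\ref{main} does not apply to this ring, but Proposition~\ref{if} still
shows that $\fA_\emptyset[R]$ is purely infinite and simple.

\begin{thebibliography}{Cun2}

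\bibitem[ACR]{ACR} V.~Aiello, R.~Conti and S.~Rossi,
\emph{A look at the inner structure of the $2$-adic ring C*-algebra and its
automorphism groups}, arXiv:1604.06290.

\bibitem[BoEx]{BoEx} G.~Boava and R.~Exel,
\emph{Partial crossed product description of the C*-algebras associated with
integral domains}, arXiv:1010.0967.

\bibitem[BrOz]{BrOz} N.~P.~Brown and N.~Ozawa,
\emph{C*-algebras and finite-dimensional approximations},
Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[BrLi]{BrLi} C.~Bruce and X.~Li,
\emph{Algebraic actions I. C*-algebras and groupoids}, arXiv:2209.05823.

\bibitem[Cun1]{Cun1} J.~Cuntz,
\emph{Simple C*-algebras generated by isometries},
Comm. Math. Phys. 57 (1977), 173--185.

\bibitem[Cun2]{Cun2} J.~Cuntz,
\emph{C*-algebras associated with the $ax+b$-semigroup over $\mathbb N$},
in: K-theory and noncommutative geometry, Eur. Math. Soc., 2008, 201--215.

\bibitem[CuLi]{CuLi} J.~Cuntz and X.~Li,
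\emph{The regular C*-algebra of an integral domain}, arXiv:0807.1407.

\bibitem[CuVe]{CuVe} J.~Cuntz and A.~Vershik,
\emph{C*-algebras associated with endomorphisms and polymorphisms of compact
abelian groups}, arXiv:1202.5960.

\bibitem[Dav]{Dav} K.~R.~Davidson,
\emph{C*-algebras by example}, Fields Inst. Monogr. 6, Amer. Math. Soc., 1996.

\bibitem[GiSi]{GiSi} T.~Giordano and A.~Sierakowski,
\emph{Purely infinite partial crossed products}, arXiv:1303.4483.

\bibitem[KLQ]{KLQ} S.~Kaliszewski, M.~B.~Landstad and J.~Quigg,
\emph{A crossed-product approach to the Cuntz-Li algebras}, arXiv:1012.5285.

\bibitem[La]{La} M.~Laca,
\emph{From endomorphisms to automorphisms and back: dilations and full corners},
J. London Math. Soc. (2) 61 (2000), 893--904.

\bibitem[LaRa]{LaRa} M.~Laca and I.~Raeburn,
\emph{Semigroup crossed products and the Toeplitz algebras of nonabelian
groups}, J. Funct. Anal. 139 (1996), 415--440.

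\bibitem[Li]{Li} X.~Li,
\emph{Ring C*-algebras}, Math. Ann. 348 (2010), 859--898; arXiv:0905.4861.
Section numbers refer to the arXiv version.

\bibitem[Neu]{Neu} B.~H.~Neumann,
\emph{Groups covered by permutable subsets},
J. London Math. Soc. 29 (1954), 236--248.

\bibitem[Qui]{Qui} J.~Quigg,
\emph{Discrete C*-coactions and C*-algebraic bundles},
J. Austral. Math. Soc. Ser. A 60 (1996), 204--221.

\bibitem[Sun]{Sun} S.~Sundar,
\emph{Inverse semigroups and the Cuntz-Li algebras}, arXiv:1104.1085.

\end{thebibliography}

\end{document}
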